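\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\YM}{\mathcal{YM}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bx}{\mathbf x}
\numberwithin{equation}{section}

\begin{document}

\title[Yang-Mills minimizers over $SO(3)$ bundles]{A first variation proof of Yin's theorem on Yang-Mills minimizers over $SO(3)$ bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yin's theorem on minimizing the Yang-Mills energy on a fixed $SO(3)$ bundle over a closed four manifold. An instanton is inserted into a connection by taking a convex combination with a singular flat connection. The curvature is then given by an exact formula, and the strict energy inequality follows from dominated convergence and Stokes' theorem. No bubbling analysis is needed.
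\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed, connected, oriented Riemannian $4$-manifold. An $SO(3)$-bundle over $M$ is determined by its Stiefel-Whitney class $\eta\in H^2(M,\mathbb Z_2)$ and its Pontryagin number $p$. For a given $\eta$, the numbers $p$ that occur form a residue class $K_\eta$ modulo $4$ \cite{DW}. Write $E_{\eta,p}$ for the bundle and $\mathcal C_{\eta,p}$ for the set of its smooth $SO(3)$-connections.

The Yang-Mills energy of $D\in\mathcal C_{\eta,p}$ is $\YM(D)=\norm{F_D}^2$, where $\norm{\cdot}$ is the $L^2$ norm and $\abs{\xi}^2=-\frac12\operatorname{tr}\xi^2$ on $\mathfrak{so}(3)$. We call $D$ anti-selfdual (ASD) if $F_D^+=0$, and selfdual (SD) if $F_D^-=0$. The Chern-Weil formula reads
\begin{equation}\label{eqn:cw}
4\pi^2p=\norm{F_D^+}^2-\norm{F_D^-}^2,
\qquad\text{so that}\qquad
\YM(D)=2\norm{F_D^\pm}^2\mp4\pi^2p .
\end{equation}

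Sedlacek \cite{S} showed that a minimizing sequence in $\mathcal C_{\eta,p}$ has a smooth weak limit, on a bundle with the same $\eta$ but possibly another Pontryagin number. Yin \cite{Y} determined how this number can change. Our purpose is to give a simpler proof of his main theorem.

\begin{thm}[Yin]\label{thm:main}
Let $\eta\in H^2(M,\mathbb Z_2)$ and $p\in K_\eta$.
\begin{enumerate}
\item If $-3\le p\le3$, then $\YM$ attains its infimum on $\mathcal C_{\eta,p}$.
\item If $p\ge0$, then either $\YM$ attains its infimum on $\mathcal C_{\eta,p}$, or $E_{\eta,q}$ carries an SD connection for some $q\in K_\eta$ with $0\le q<p$.
\item If $p\le0$, then either $\YM$ attains its infimum on $\mathcal C_{\eta,p}$, or $E_{\eta,q}$ carries an ASD connection for some $q\in K_\eta$ with $p<q\le0$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:misprint}
In the statement printed in \cite{Y}, the bundle in the second alternatives appears as $E_{\eta,p}$. This is a misprint for $E_{\eta,q}$, as the last paragraph of that paper shows. See also Remark \ref{rem:last}.
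\end{rem}

The difficulty lies in the following strict inequality. It is the technical theorem of \cite{Y}, and we also reprove it in full.

\begin{thm}\label{thm:tech}
If $D\in\mathcal C_{\eta,q}$ is not ASD, then for every integer $k\ge1$ there is $D'\in\mathcal C_{\eta,q-4k}$ with $\norm{F_{D'}^+}<\norm{F_D^+}$. Equivalently, $\YM(D')<\YM(D)+16k\pi^2$.
\end{thm}

Inequalities of this kind go back to Taubes \cite{T1}. Isobe and Marini \cite{IM} used them to find minimizers for the Dirichlet problem, in analogy with the work of Brezis and Coron \cite{BC} on harmonic maps. For the Euclidean metric, Martinazzi and Rivi\`ere \cite{MR} give a version of Taubes' proof, and also a second construction under an extra hypothesis on the curvature. In \cite{T1,MR,Y} the connection and a small instanton are each cut off and then added, and the energy of the sum is expanded region by region. To treat a general metric, \cite{Y} uses four cut-off functions on a long neck, together with a cancellation in conformal normal coordinates.

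We do not add two connections. Near a point of $M$, let $A$ be the connection form of $D$, let $\theta$ be the flat connection form with a singularity of degree one, and let $u$ be a compactly supported function equal to $\abs{x}^{-2}$ near the point. Our test connection is
\begin{equation}\label{eqn:At}
A_t=\frac{A+tu\,\theta}{1+tu},\qquad t\ge0 .
\end{equation}
For $t>0$ it is a smooth connection on $E_{\eta,q-4}$. Because $\theta$ is flat, its curvature consists of just two terms, with explicit dependence on $t$. This shows at once that $\norm{F_{A_t}^+}^2$ has a derivative at $t=0$, given by the usual first variation formula. The derivative is evaluated by one integration by parts. There is no neck, and all we need from the metric is $g_{ij}=\delta_{ij}+O(\abs x^2)$.

The passage to Theorem \ref{thm:main} is shorter too. In \cite{Y} it relies on the Yang-Mills $\alpha$-flow, the bubble decomposition and the energy identity of \cite{HTY}, and on the ADHM construction. We use only Sedlacek's weak limit and the lower semicontinuity of $\norm{F^+}$ and $\norm{F^-}$ separately.

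Several ideas are borrowed. Working with one half of the curvature, and rotating the instanton to get a favorable sign, are due to Taubes \cite{T1}. The weight $1+t/\abs x^2$ is that of 't Hooft's form of the instanton. The principle that a small instanton acts to first order as a point source is familiar from \cite{CDG,T2,D}, and the same Stokes identity is used by Waldron and Yin \cite{WY} to obstruct bubbling. The semicontinuity argument is of a standard type; compare \cite{S,BC}. What is new, to our knowledge, is the use of \eqref{eqn:At} to replace the energy expansion by a first variation.

Section \ref{sec:pre} recalls Sedlacek's theorem and the standard instanton. Theorem \ref{thm:tech} is proved in Section \ref{sec:test}, and Theorem \ref{thm:main} in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

\subsection{Weak limit of a minimizing sequence}

For fixed $\eta$ and $p\in K_\eta$, put
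\[
\mu^\pm(p)=\inf_{D\in\mathcal C_{\eta,p}}\norm{F_D^\pm}^2 .
\]
By \eqref{eqn:cw}, the functionals $\YM$, $\norm{F^+}^2$ and $\norm{F^-}^2$ have the same minimizing sequences and the same minimizers in $\mathcal C_{\eta,p}$.

We quote one analytic result. It is Sedlacek's application of Uhlenbeck's theorems on Coulomb gauges and removable singularities; see \cite[Sections 3--5]{S}, or the summary in the introduction of \cite{HTY}. The proof in \cite{Y} starts from a refinement of it.

\begin{thm}[Sedlacek]\label{thm:sed}
Let $D_i$ be a minimizing sequence for $\YM$ in $\mathcal C_{\eta,p}$. After passing to a subsequence, there are $q\in K_\eta$, a smooth Yang-Mills connection $D_\infty\in\mathcal C_{\eta,q}$ and a finite set $S\subset M$ with the following property. The set $M\setminus S$ is covered by balls on each of which, in suitable gauges, $D_i\to D_\infty$ weakly in $W^{1,2}$ and $F_{D_i}\to F_{D_\infty}$ weakly in $L^2$.
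\end{thm}

This statement gives no information on which $q\in K_\eta$ occurs.

\begin{lem}\label{lem:lsc}
In Theorem \ref{thm:sed}, $\norm{F_{D_\infty}^+}^2\le\mu^+(p)$ and $\norm{F_{D_\infty}^-}^2\le\mu^-(p)$.
\end{lem}

\begin{proof}
Let $\{\varphi_\alpha\}$ be a countable partition of unity on $M\setminus S$ subordinate to the balls. On each ball $F_{D_i}^\pm\to F_{D_\infty}^\pm$ weakly in $L^2$, and $\abs{F^\pm}$ does not depend on the gauge. By weak lower semicontinuity and Fatou's lemma,
\[
\norm{F_{D_\infty}^\pm}^2
\le\sum_\alpha\liminf_{i\to\infty}\int_M\varphi_\alpha\abs{F_{D_i}^\pm}^2\,dV_g
\le\lim_{i\to\infty}\norm{F_{D_i}^\pm}^2=\mu^\pm(p).\qedhere
\]
\end{proof}

\subsection{The standard instanton}\label{subsec:inst}

Identify $\mathbb R^4$ with the quaternions by $x=x_1+x_2\bi+x_3\bj+x_4\bk$, and let $r$ be the Euclidean length of $x$. We regard $SO(3)$ as the unit quaternions modulo $\pm1$, and $\mathfrak{so}(3)$ as $\im\mathbb H$. A connection form $A$ has curvature $dA+A\wedge A$. Multiplying out, one finds that $d\bar x\wedge dx$ is ASD for the Euclidean metric, and that
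\begin{equation}\label{eqn:omega}
d\im(x\,d\bar x)=dx\wedge d\bar x=-2(\omega_1\bi+\omega_2\bj+\omega_3\bk).
\end{equation}
Here $\omega_1=dx_{12}+dx_{34}$, $\omega_2=dx_{13}+dx_{42}$, $\omega_3=dx_{14}+dx_{23}$ is the usual basis of SD forms, with $dx_{lm}=dx_l\wedge dx_m$.

On $\mathbb R^4\setminus\{0\}$ set
\[
\gamma=\frac{\bar x}{r},\qquad \theta=\gamma^{-1}d\gamma=\frac{\im(x\,d\bar x)}{r^2}.
\]
Then $\theta$ is flat and $\theta=O(r^{-1})$. The wedge product of $x\,d\bar x=r\,dr+r^2\theta$ with its conjugate $dx\,\bar x=r\,dr-r^2\theta$ gives
\begin{equation}\label{eqn:G0}
G_0:=d(r^{-2})\wedge\theta-r^{-2}\,\theta\wedge\theta=r^{-6}\,x\,(d\bar x\wedge dx)\,\bar x .
\end{equation}
So $G_0=O(r^{-4})$, and $G_0$ is ASD for the Euclidean metric.

The gauge transformation $\gamma$ acts on connection forms by
\begin{equation}\label{eqn:gauge}
A\longmapsto\gamma(A-\theta)\gamma^{-1}=\frac{\bar xAx+\im(\bar x\,dx)}{r^2}.
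\end{equation}
It takes $\theta/(1+r^2)$, which is smooth on $S^4\setminus\{0\}$, to $\im(\bar x\,dx)/(1+r^2)$, which is smooth on $\mathbb R^4$. This is the standard ASD instanton, of energy $16\pi^2$ \cite[Section 3.4]{DK}. Thus the $SO(3)$-bundle over $S^4$ with transition function $\gamma$ has Pontryagin number $-4$.

\section{Construction of the test connection}\label{sec:test}

\subsection{Preparation}

Take any $D\in\mathcal C_{\eta,q}$ and any $\bx_0\in M$, and write $F=F_D$. Choose oriented normal coordinates $x$ at $\bx_0$, and an oriented orthonormal frame that is parallel along rays from $\bx_0$. If $A$ is the connection form of $D$ in this frame, then
\begin{equation}\label{eqn:normal}
g_{ij}=\delta_{ij}+O(r^2),\qquad A=O(r).
\end{equation}
The superscript $+$ will always refer to the metric $g$. Write $F^+(0)=F_1\omega_1+F_2\omega_2+F_3\omega_3$ with $F_m\in\im\mathbb H$, and put
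\[
\mathcal P=\langle\bi,F_1\rangle+\langle\bj,F_2\rangle+\langle\bk,F_3\rangle .
\]

\begin{lem}\label{lem:frame}
If $F^+(\bx_0)\ne0$, the frame can be chosen so that $\mathcal P<0$.
\end{lem}

\begin{proof}
By a constant change of frame we can apply any rotation of $\im\mathbb H$ to $F_1,F_2,F_3$ simultaneously. Suppose $F_1\ne0$; the other cases are alike. Rotate $F_1$ to a negative multiple of $\bi$, so that the first term of $\mathcal P$ is negative. A further half turn about $\bi$ keeps this term and changes the sign of the other two. One of these two frames has $\mathcal P<0$.
\end{proof}

\subsection{Gluing}

Let $B_\delta$ be a small coordinate ball about $\bx_0$. Choose $\chi\in C_c^\infty(B_\delta)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For $t\ge0$ set
\[
u=\frac{\chi}{r^2},\qquad b=\theta-A,\qquad f=\frac{tu}{1+tu},\qquad A_t=A+fb .
\]
This is the form \eqref{eqn:At}. Let $D_t$ be the connection over $M\setminus\{\bx_0\}$ given by $A_t$ in $B_\delta$ and by $D$ elsewhere, and let $F_t$ be its curvature. Note that $D_0=D$.

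\begin{lem}\label{lem:class}
For $t>0$, $D_t$ extends to a smooth connection in $\mathcal C_{\eta,q-4}$.
\end{lem}

\begin{proof}
Near $0$ we have $A_t-\theta=\frac{r^2}{r^2+t}(A-\theta)$. By \eqref{eqn:gauge}, $\gamma$ transforms $A_t$ into
\[
\frac{\bar xAx+\im(\bar x\,dx)}{r^2+t},
\]
which is smooth at $0$. So $D_t$ is smooth on the bundle obtained by regluing $E_{\eta,q}$ around $\bx_0$ with transition function $\gamma$. This is the connected sum of $E_{\eta,q}$ with the bundle over $S^4$ of Section \ref{subsec:inst}, so its invariants are $\eta$ and $q-4$.
\end{proof}

\begin{lem}\label{lem:curv}
Let $G=du\wedge b-u\,b\wedge b$, which does not depend on $t$. On $B_\delta\setminus\{0\}$,
\begin{equation}\label{eqn:Ft}
F_t=\frac{1}{1+tu}\,F+\frac{t}{(1+tu)^2}\,G,
\end{equation}
and $\abs{G^+}\le C(1+u)$ for some constant $C$.
\end{lem}

\begin{proof}
Since $A+b=\theta$ is flat, $F+d_Db+b\wedge b=0$. Therefore
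\[
F_t=F+df\wedge b+f\,d_Db+f^2\,b\wedge b=(1-f)F+df\wedge b-f(1-f)\,b\wedge b .
\]
This is \eqref{eqn:Ft}, because $df=t\,du/(1+tu)^2$ and $f(1-f)=tu/(1+tu)^2$.

Away from $0$ the form $G$ is bounded. Near $0$ we have $u=r^{-2}$, and $A=O(r)$ gives
\[
G-G_0=-d(r^{-2})\wedge A+r^{-2}(\theta\wedge A+A\wedge\theta-A\wedge A)=O(r^{-2}).
\]
By \eqref{eqn:normal}, the Hodge star of $g$ differs from the Euclidean one by $O(r^2)$. Hence \eqref{eqn:G0} gives $G_0^+=O(r^2\cdot r^{-4})$. So $G^+=O(r^{-2})=O(u)$ near $0$.
\end{proof}

\subsection{Energy estimate}

\begin{lem}\label{lem:var}
The function $t\mapsto\norm{F_t^+}^2$ has a finite right derivative at $t=0$, and
\[
\frac{d}{dt}\Big|_{t=0}\norm{F_t^+}^2=4\pi^2\mathcal P+O(\delta),
\]
where the constant in $O(\delta)$ is independent of $\delta$ and $\chi$.
\end{lem}

\begin{proof}
Fix $\delta$ and $\chi$. For $0<t\le1$, Lemma \ref{lem:curv} gives, with constants independent of $t$,
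\[
\abs{F_t^+-F^+}\le\frac{tu\abs{F^+}+t\abs{G^+}}{1+tu}\le C\,\frac{t+tu}{1+tu}\le C\min\{1,\ t(1+u)\}.
\]
So $F_t^+$ is uniformly bounded, and the quotient $(\abs{F_t^+}^2-\abs{F^+}^2)/t$ is dominated by a multiple of $1+u$. This function is integrable, since $u\le r^{-2}$ and the dimension is four.

Away from $\bx_0$, the $t$-derivative of $A_t$ at $t=0$ is $a:=ub$, so that of $F_t$ is $d_Da$. By dominated convergence and $*F^+=F^+$,
\begin{equation}\label{eqn:first}
\frac{d}{dt}\Big|_{t=0}\norm{F_t^+}^2
=2\int_{B_\delta}\langle d_Da,F^+\rangle\,dV_g
=2\lim_{\varepsilon\to0}\int_{B_\delta\setminus B_\varepsilon}\langle d_Da\wedge F^+\rangle .
\end{equation}
Here $\langle\cdot\wedge\cdot\rangle$ combines the wedge product with the inner product of $\mathfrak{so}(3)$. As $a$ vanishes near $\partial B_\delta$, Stokes' theorem gives
\begin{equation}\label{eqn:stokes}
\int_{B_\delta\setminus B_\varepsilon}\langle d_Da\wedge F^+\rangle
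=-\int_{\partial B_\varepsilon}\langle a\wedge F^+\rangle
+\int_{B_\delta\setminus B_\varepsilon}\langle a\wedge d_DF^+\rangle .
\end{equation}
We have $\abs a\le r^{-2}\abs{\theta-A}\le C'r^{-3}$ with $C'$ independent of $\delta$ and $\chi$, and $d_DF^+$ is bounded. So the last integral is $O(\delta)$, uniformly in $\varepsilon$ and $\chi$. (It vanishes if $D$ is Yang-Mills.)

On $\partial B_\varepsilon$, for small $\varepsilon$, we have $a=\varepsilon^{-4}\im(x\,d\bar x)+O(\varepsilon^{-1})$ and $F^+=F^+(0)+O(\varepsilon)$, where $F^+(0)$ is regarded as a constant form. Hence
\[
\int_{\partial B_\varepsilon}\langle a\wedge F^+\rangle
=\varepsilon^{-4}\int_{B_\varepsilon}\langle d\im(x\,d\bar x)\wedge F^+(0)\rangle+O(\varepsilon)
=-2\pi^2\mathcal P+O(\varepsilon).
\]
Indeed, by \eqref{eqn:omega} the middle integrand is $-4\mathcal P$ times the Euclidean volume form, and $B_\varepsilon$ has Euclidean volume $\pi^2\varepsilon^4/2$. Substituting in \eqref{eqn:stokes} and \eqref{eqn:first} proves the lemma.
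\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tech}]
Lemmas \ref{lem:class} and \ref{lem:var} apply to every smooth connection. They produce connections of Pontryagin number smaller by $4$ with $\norm{F_t^+}\to\norm{F^+}$ as $t\to0$. Hence
\begin{equation}\label{eqn:mono}
\mu^+(p-4)\le\mu^+(p)\qquad\text{for all }p\in K_\eta .
\end{equation}
Now suppose that $D\in\mathcal C_{\eta,q}$ is not ASD. Choose $\bx_0$ with $F^+(\bx_0)\ne0$, then a frame with $\mathcal P<0$, and then $\delta$ so small that the derivative in Lemma \ref{lem:var} is negative. For small $t>0$,
\[
\mu^+(q-4k)\le\mu^+(q-4)\le\norm{F_t^+}^2<\norm{F_D^+}^2 .
\]
This gives the required $D'$. The two forms of the inequality are equivalent by \eqref{eqn:cw}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Take a minimizing sequence in $\mathcal C_{\eta,p}$, and let $D_\infty\in\mathcal C_{\eta,q}$ be the limit given by Theorem \ref{thm:sed}. By Lemma \ref{lem:lsc}, $\norm{F_{D_\infty}^\pm}^2\le\mu^\pm(p)$ for both signs. There are three cases.
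\begin{itemize}
\item[(a)] $q=p$. Then $D_\infty$ minimizes $\norm{F^+}^2$, and hence $\YM$, in $\mathcal C_{\eta,p}$.
\item[(b)] $q>p$. Then $p=q-4k$ with $k\ge1$. If $D_\infty$ were not ASD, Theorem \ref{thm:tech} would give $\mu^+(p)<\norm{F_{D_\infty}^+}^2\le\mu^+(p)$. So $D_\infty$ is ASD, and \eqref{eqn:cw} gives $p<q\le0$.
\item[(c)] $q<p$. Reversing the orientation of $M$ changes the signs of $p$ and $q$ and exchanges SD with ASD. By (b), $D_\infty$ is SD and $0\le q<p$.
\end{itemize}
Since $q\equiv p\pmod 4$, case (b) requires $p\le-4$ and case (c) requires $p\ge4$. So if $\abs p\le3$ only (a) can occur, if $p\ge0$ only (a) or (c), and if $p\le0$ only (a) or (b). These are the three assertions of Theorem \ref{thm:main}. \qed

\begin{rem}\label{rem:last}
The second alternative cannot be dropped. On $\mathbb{CP}^2$ with the Fubini-Study metric, take $\eta=0$ and $p=-4$. By \eqref{eqn:mono}, $\mu^+(-4)\le\mu^+(0)=0$. A minimizer would therefore lift to an ASD $SU(2)$-connection with $c_2=1$, and there is none \cite[Section 4.1]{DK}. In particular, the correction in Remark \ref{rem:misprint} is necessary.
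\end{rem}

\end{document}
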